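\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Cok}{\operatorname{Cok}\nolimits}
\newcommand{\pd}{\operatorname{pd}\nolimits}
\newcommand{\gl}{\operatorname{gl.dim}\nolimits}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

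\begin{document}

\title{A short proof of Iyama's theorem on $n$-complete algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama proved that the cone of an $n$-complete algebra is $(n+1)$-complete. We give a short self-contained proof. Its main tool is precomposition with $\tau_n^-$, an exact functor on modules over the cone which preserves projectives. The proof also shows that, for a $\tau_n$-finite algebra, the tilting and cluster tilting conditions in the definition of $n$-completeness follow from the remaining Ext-vanishing condition. As an application, we remove the acyclicity hypothesis from Pasquali's theorem on tensor products.
\end{abstract}
\maketitle

\tableofcontents

Higher Auslander--Reiten theory \cite{I1,I2} replaces the module category of a representation-finite algebra by an $n$-cluster tilting subcategory. A basic source of examples is the theorem of Iyama \cite[Th.~1.14]{I3} that the cone $\Gamma=\End_\Lambda(M)$ of an $n$-complete algebra $\Lambda$ is $(n+1)$-complete. Starting from a Dynkin quiver, it produces an $n$-complete algebra for every $n$. In linearly oriented type $A$ these are the algebras related to cyclic polytopes in \cite{OT}.

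Being $n$-complete involves three conditions: a certain module is tilting, a certain subcategory is $n$-cluster tilting, and certain Ext-groups vanish. The proof in \cite[\S\S2, 3.1--3.3]{I3}, which is the only one we know of, verifies them for $\Gamma$ by three separate constructions. It tracks minimal injective resolutions under powers of $\tau_n$, builds a tilting coresolution of each indecomposable projective $\Gamma$-module, and obtains $(n+1)$-almost split sequences as mapping cones. It also relies on the relative Auslander correspondence and the existence of $n$-almost split sequences from \cite{I2}, and on results about Auslander-type conditions. Pasquali \cite{P} follows a similar route for tensor products, using acyclicity to obtain the tilting module.

Our proof needs none of these constructions or results. We view $\Gamma$-modules as functors $F$ on $\add M$ and put
\[\Phi F:=F\circ\tau_n^-.\]
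The functor $\Phi$ is visibly exact, and it preserves projectives because $\tau_n^-$ is left adjoint to $\tau_n$. Applying it to a projective resolution of an injective $\Gamma$-module gives $\gl\Gamma\le n+1$ and controls the $\tau_{n+1}$-orbits of the injectives. The bound on $\gl\Gamma$ uses neither the tilting nor the cluster tilting condition, and in turn it implies both of them. So these two conditions never have to be carried from $\Lambda$ to $\Gamma$.

Several ingredients are known, and we reprove them to keep the argument complete. Section~\ref{prelim} is essentially contained in \cite[Prop.~1.12, Lem.~2.3, 2.4, Prop.~2.5]{I3}, and the resolution \eqref{res} appears in the proof of \cite[Prop.~3.4]{I3}. Proposition~\ref{defect} is a form of the higher version \cite{JK} of Auslander's defect formula, and is close to \cite[Lem.~3.5, 3.6]{I3}. The syzygy argument for Proposition~\ref{B} is the usual one from the Auslander correspondence \cite{A2,I2}. Our contribution is the use of $\Phi$ on all $\Gamma$-modules, the resulting proof of Proposition~\ref{gldim}, and the derivation of the tilting condition from Lemma~\ref{tor}.

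\medskip
\noindent{\bf Conventions }
Algebras are finite dimensional over a field $k$. Modules are finitely generated, and are right modules unless we say otherwise. We write $D=\Hom_k(-,k)$. The Nakayama functor $\nu=D\Hom_\Lambda(-,\Lambda)$ is an equivalence from projective to injective modules, with quasi-inverse $\nu^-$. For $P$ projective there is a natural isomorphism $\Hom_\Lambda(Y,\nu P)\simeq D\Hom_\Lambda(P,Y)$. We use such textbook facts \cite{ARS} without comment.

\section{Our results}

Let $n\ge1$ and let $\Lambda$ be an algebra with $\gl\Lambda\le n$. The $n$-Auslander--Reiten translations are the endofunctors
\[\tau_n:=D\Ext^n_\Lambda(-,\Lambda)\quad\text{and}\quad\tau_n^-:=\Ext^n_{\Lambda^{\op}}(D-,\Lambda)\]
of $\mod\Lambda$. We have $\tau_nX=0$ if and only if $\pd X<n$. Put
\[\MM:=\add\{\tau_n^i(D\Lambda)\mid i\ge0\}\quad\text{and}\quad\PP:=\{X\in\MM\mid\tau_nX=0\}.\]
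Let $\MM_P$ consist of the objects of $\MM$ without non-zero summands in $\PP$, and $\MM_I$ of those without non-zero injective summands.

A $\Lambda$-module $T$ is \emph{tilting} if it has finite projective dimension, $\Ext^i_\Lambda(T,T)=0$ for $i>0$, and there is an exact sequence $0\to\Lambda\to T^0\to\cdots\to T^m\to0$ with $T^i\in\add T$. We write $T^\perp$ for the category of modules $X$ with $\Ext^i_\Lambda(T,X)=0$ for all $i>0$.

\begin{definition}[{\cite[Def.~1.11]{I3}}]
An algebra $\Lambda$ with $\gl\Lambda\le n$ is \emph{$\tau_n$-finite} if $\tau_n^\ell(D\Lambda)=0$ for some $\ell$. It is \emph{$n$-complete} if the following hold.
\begin{itemize}
\item[(A$_n$)] $\PP=\add T$ for a tilting module $T$.
\item[(B$_n$)] $\MM$ is $n$-cluster tilting in $T^\perp$, that is, $\MM$ is functorially finite and
\begin{align*}
\MM&=\{X\in T^\perp\mid\Ext^i_\Lambda(X,\MM)=0\text{ for }0<i<n\}\\
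&=\{X\in T^\perp\mid\Ext^i_\Lambda(\MM,X)=0\text{ for }0<i<n\}.
\end{align*}
\item[(C$_n$)] $\Ext^i_\Lambda(\MM_P,\Lambda)=0$ for $0<i<n$.
\end{itemize}
\end{definition}

If $\Lambda$ is $\tau_n$-finite, then $\MM=\add M$ for some module $M$. This applies to $n$-complete algebras (Lemma~\ref{finite}), and then $\End_\Lambda(M)$ is called the \emph{cone} of $\Lambda$. The theorem to be proved is the following.

\begin{theorem}[Iyama]\label{main}
Let $n\ge1$. If $\Lambda$ is $n$-complete, then its cone is $(n+1)$-complete.
\end{theorem}

It is the combination of the next two statements.

\begin{theorem}\label{step}
Suppose that $\Lambda$ is $\tau_n$-finite and satisfies {\rm(C$_n$)}, and let $\MM=\add M$. Then $\End_\Lambda(M)$ is $\tau_{n+1}$-finite and satisfies {\rm(C$_{n+1}$)}.
\end{theorem}

\begin{theorem}\label{criterion}
An algebra is $n$-complete if and only if it is $\tau_n$-finite and satisfies {\rm(C$_n$)}.
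\end{theorem}

Iyama asked for a characterization of $n$-complete algebras in \cite[\S1.1]{I3}, and gave a related criterion for the case $T=\Lambda$ in \cite[Lem.~2.7]{I3}. Theorem~\ref{criterion} also yields the following result, which Pasquali \cite{P} proved for acyclic algebras.

\begin{corollary}\label{tensor}
Let $k$ be perfect. If $A$ is $n$-complete and $B$ is $m$-complete, then $A\otimes_kB$ is $(n+m)$-complete.
\end{corollary}

\section{Preliminaries}\label{prelim}

In this section we assume only that $\gl\Lambda\le n$ and that (C$_n$) holds.

For $X\in\mod\Lambda$, choose a projective resolution $P_\bullet=(P_n\to\cdots\to P_0)$. Then $\tau_nX=\Ker(\nu P_n\to\nu P_{n-1})$, and for $Y\in\mod\Lambda$ we have an isomorphism of complexes
\begin{equation}\label{nak}
\Hom_\Lambda(Y,\nu P_\bullet)\simeq D\Hom_\Lambda(P_\bullet,Y).
\end{equation}
Homology in degree $n$ gives the first of the natural isomorphisms
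\begin{equation}\label{adj}
\Hom_\Lambda(Y,\tau_nX)\simeq D\Ext^n_\Lambda(X,Y)\simeq\Hom_\Lambda(\tau_n^-Y,X),
\end{equation}
and the second is dual.

\begin{lemma}\label{basic}
Let $X\in\MM_P$, with $P_\bullet$ as above.
\begin{itemize}
\item[(a)] The sequence $0\to\tau_nX\to\nu P_n\to\cdots\to\nu P_0\to0$ is exact.
\item[(b)] $\Ext^i_\Lambda(Y,\tau_nX)\simeq D\Ext^{n-i}_\Lambda(X,Y)$ for $Y\in\mod\Lambda$ and $0\le i\le n$.
\item[(c)] $\tau_n:\MM_P\to\MM_I$ is an equivalence with quasi-inverse $\tau_n^-$. Every indecomposable object of $\MM$ has the form $\tau_n^aI$ with $I$ indecomposable injective and $a\ge0$.
\item[(d)] $\Hom_\Lambda(\MM_P,\PP)=0$ and $\Hom_\Lambda(D\Lambda,\MM_I)=0$.
\item[(e)] $\Ext^i_\Lambda(\MM,\MM)=0$ for $0<i<n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The $i$-th homology of $\nu P_\bullet$ is $D\Ext^i_\Lambda(X,\Lambda)$. By (C$_n$), it only remains to see that $\nu P_1\to\nu P_0$ is onto. Its image is an $n$-th cosyzygy of $\tau_nX$, hence injective, hence a summand of $\nu P_0$. A complement has the form $\nu Q$, where $Q$ is a projective summand of $X=\Cok(P_1\to P_0)$. Then $Q\in\PP$, so $Q=0$.

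(b) By (a), $\nu P_\bullet$ is an injective resolution of $\tau_nX$. Take homology in \eqref{nak}.

(c) Morphisms of modules correspond to homotopy classes of morphisms between their projective, or injective, resolutions. Since $\nu$ is an equivalence from projectives to injectives, (a) shows that $\tau_n$ is fully faithful on $\MM_P$. It also shows that, naturally in $X$,
\[\tau_n^-\tau_nX=\Cok(\nu^-\nu P_1\to\nu^-\nu P_0)\simeq X.\]
So $\tau_n$ sends an indecomposable object of $\MM_P$ to an indecomposable module, which is not injective because $\tau_n^-$ kills injectives. Hence each $\tau_n^aI$ is zero or indecomposable. This gives the second assertion, and with it the density of $\tau_n:\MM_P\to\MM_I$.

(d) Apply (b) with $i=n$ and $Y\in\PP$, and with $i=0$ and $Y=D\Lambda$.

(e) We prove $\Ext^i_\Lambda(\tau_n^aI,\tau_n^bJ)=0$ for $0<i<n$ and indecomposable injectives $I,J$ by induction on $a+b$. We may assume $b>0$ and $\tau_n^bJ\ne0$. Then $\tau_n^{b-1}J\in\MM_P$, so by (b) the group is dual to $\Ext^{n-i}_\Lambda(\tau_n^{b-1}J,\tau_n^aI)=0$.
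\end{proof}

By (c), the functor $\tau_n^-$ maps $\MM$ to $\MM$, and $\tau_n\tau_n^-Y$ is a summand of $Y$ for every $Y\in\MM$.

The next lemma uses the standard fact that a tilting $\Lambda$-module has as many non-isomorphic indecomposable summands as $\Lambda$ does \cite{H,M}.

\begin{lemma}\label{finite}
An $n$-complete algebra is $\tau_n$-finite.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(c), each indecomposable object of $\PP$ is the last non-zero term of a sequence $I,\tau_nI,\tau_n^2I,\dots$ with $I$ indecomposable injective. By (A$_n$) there are as many such objects as there are sequences. So every sequence reaches zero.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{step} and \ref{criterion}}

Up to the end of Proposition~\ref{B}, we assume that $\Lambda$ is $\tau_n$-finite and satisfies (C$_n$). We do not assume (A$_n$) or (B$_n$). Let $\MM=\add M$ and $\Gamma:=\End_\Lambda(M)$.

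We identify $\mod\Gamma$ with the category of $k$-linear contravariant functors $\MM\to\mod k$, by evaluation at $M$. The projective and the injective $\Gamma$-modules are, respectively,
\[\F X:=\Hom_\Lambda(-,X)|_\MM\quad\text{and}\quad\G X:=D\Hom_\Lambda(X,-)|_\MM\qquad(X\in\MM).\]
The simple $\Gamma$-modules $S_X$ are indexed by the indecomposable objects $X\in\MM$. The functor $S_X$ vanishes on all other indecomposables, its value at $X$ is the simple $\End_\Lambda(X)$-module, and its injective hull is $\G X$.

\subsection{Global dimension of $\Gamma$}

Define
\[\Phi:\mod\Gamma\to\mod\Gamma,\qquad\Phi F:=F\circ\tau_n^-.\]
This functor is exact, and $\Phi\F X\simeq\F\tau_nX$ for $X\in\MM$ by \eqref{adj}.

Let $X\in\MM$ have projective resolution $P_\bullet$. By \eqref{nak} and Lemma~\ref{basic}(e), the complex $\F\nu P_\bullet$ has homology only in degrees $0$ and $n$. Thus we have a projective resolution
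\begin{equation}\label{res}
0\to\F\tau_nX\to\F\nu P_n\to\cdots\to\F\nu P_0\to\G X\to0.
\end{equation}
Applying $\Phi^\ell$ gives a projective resolution of $\Phi^\ell\G X$ whose term in degree $n+1$ is $\F\tau_n^{\ell+1}X$. This proves the following.

\begin{lemma}\label{pd}
For $X\in\MM$ and $\ell\ge0$ we have $\pd\Phi^\ell\G X\le n+1$. If $\tau_n^{\ell+1}X=0$, then $\pd\Phi^\ell\G X\le n$.
\end{lemma}

\begin{proposition}\label{gldim}
$\gl\Gamma\le n+1$.
\end{proposition}

\begin{proof}
Let $X=\tau_n^aI$ be an indecomposable object of $\MM$, where $I$ is indecomposable injective. It suffices to show $\pd S_X\le n+1$.

Let $0\to S\to I^0\to\cdots\to I^n\to0$ be a minimal injective resolution of the socle $S$ of $I$. Evaluate the complex $\G I^\bullet$ at an indecomposable $Y\in\MM$. If $Y$ is not injective, the result is zero by Lemma~\ref{basic}(d). If $Y$ is injective, its only cohomology is $D\Hom_\Lambda(S,Y)$, in degree $0$. This vanishes for $Y\not\simeq I$, and is a simple $\End_\Lambda(I)$-module for $Y=I$. Hence
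\[0\to S_I\to\G I^0\to\cdots\to\G I^n\to0\]
is exact.

Since $\tau_n^-$ kills injectives and is an equivalence $\MM_I\to\MM_P$, we have $\Phi S_Z\simeq S_{\tau_nZ}$ for indecomposable $Z\in\MM_P$. Applying $\Phi^a$ therefore gives an exact sequence
\[0\to S_X\to\Phi^a\G I^0\to\cdots\to\Phi^a\G I^n\to0.\]
Modules of projective dimension at most $n+1$ are closed under kernels of epimorphisms, so Lemma~\ref{pd} finishes the proof.
\end{proof}

\subsection{The $\tau_{n+1}$-orbits of injective $\Gamma$-modules}

Every $F\in\mod\Gamma$ now has a finite projective resolution $\F C_\bullet$, where $C_\bullet$ is a complex in $\MM$. As $\F C\otimes_\Gamma M\simeq C$ naturally for $C\in\MM$, we have
\begin{equation}\label{hom}
H_i(C_\bullet)\simeq\Tor^\Gamma_i(F,M).
\end{equation}

\begin{lemma}\label{tor}
If $F\in\mod\Gamma$ vanishes on $\PP$, then $\Tor^\Gamma_i(F,M)=0$ for all $i\ge0$.
\end{lemma}

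\begin{proof}
For $F=\G X$ with $X\in\MM_P$, this follows from \eqref{res}, \eqref{hom} and Lemma~\ref{basic}(a).

In general, every simple submodule of $F$ vanishes on $\PP$, so the injective hull of $F$ is $\G X$ for some $X\in\MM_P$. By Lemma~\ref{basic}(d), $\G X$ vanishes on $\PP$, and hence so does $\G X/F$. Repeating this and using Proposition~\ref{gldim}, we get a finite injective resolution of $F$ by modules $\G X$ with $X\in\MM_P$. The long exact Tor sequences give the claim.
\end{proof}

\begin{proposition}\label{defect}
If $F\in\mod\Gamma$ vanishes on $\PP$, then $\Ext^i_\Gamma(F,\Gamma)=0$ for $0\le i\le n$, and $\tau_{n+1}F\simeq\Phi F$.
\end{proposition}

\begin{proof}
Let $\F C_\bullet$ be a finite projective resolution of $F$. The complex $C_\bullet$ is acyclic by \eqref{hom} and Lemma~\ref{tor}. So for $Y\in\MM$ the hyper-Ext spectral sequence
\[E_1^{p,q}=\Ext^q_\Lambda(C_p,Y)\qquad(p,q\ge0),\]
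which is natural in $Y$, converges to zero. By Lemma~\ref{basic}(e), only the rows $q=0$ and $q=n$ can be non-zero. By Yoneda's lemma, $E_2^{p,0}=\Ext^p_\Gamma(F,\F Y)$. It follows that $\Ext^p_\Gamma(F,\F Y)=0$ for $p\le n$, and that the differential $d_{n+1}$ is an isomorphism
\[\Ker\bigl(\Ext^n_\Lambda(C_0,Y)\to\Ext^n_\Lambda(C_1,Y)\bigr)\simeq\Ext^{n+1}_\Gamma(F,\F Y).\]
Dualizing and using \eqref{adj}, we obtain, naturally in $Y$,
\begin{align*}
(\tau_{n+1}F)(Y)&=D\Ext^{n+1}_\Gamma(F,\F Y)\\
&\simeq\Cok\bigl(\Hom_\Lambda(\tau_n^-Y,C_1)\to\Hom_\Lambda(\tau_n^-Y,C_0)\bigr)=F(\tau_n^-Y).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
We know that $\gl\Gamma\le n+1$. Let $X\in\MM$ be indecomposable, and let $\ell_X$ be the largest $\ell$ with $\tau_n^\ell X\ne0$.

Let $0\le\ell<\ell_X$ and $Y\in\PP$. By Lemma~\ref{basic}(c), we have $\tau_n^\ell X\in\MM_P$ and $X\simeq\tau_n^{-\ell}\tau_n^\ell X$, and $\tau_n^\ell\tau_n^{-\ell}Y$ is a summand of $Y$. So \eqref{adj} and Lemma~\ref{basic}(d) give
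\[(\Phi^\ell\G X)(Y)=D\Hom_\Lambda(X,\tau_n^{-\ell}Y)\simeq D\Hom_\Lambda(\tau_n^\ell X,\tau_n^\ell\tau_n^{-\ell}Y)=0.\]
Thus Proposition~\ref{defect} applies to $\Phi^\ell\G X$ for every $\ell<\ell_X$, and by induction
\[\tau_{n+1}^\ell\G X\simeq\Phi^\ell\G X\qquad(0\le\ell\le\ell_X).\]
For $\ell=\ell_X$ this module has projective dimension at most $n$ by Lemma~\ref{pd}, so $\tau_{n+1}$ kills it. Hence $\Gamma$ is $\tau_{n+1}$-finite.

Now let $N$ be an indecomposable summand of some $\tau_{n+1}^\ell(D\Gamma)$ with $\tau_{n+1}N\neq0$. Then $N$ is a summand of $\Phi^\ell\G X$ for an indecomposable $X$ with $\ell<\ell_X$. By Proposition~\ref{defect}, $\Ext^i_\Gamma(N,\Gamma)=0$ for $i\le n$. This proves (C$_{n+1}$).
\end{proof}

\subsection{The conditions {\rm(A$_n$)} and {\rm(B$_n$)}}

Both conditions will be read off from projective resolutions of left $\Gamma$-modules. These have length at most $n+1$, since $\gl\Gamma^{\op}=\gl\Gamma$.

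\begin{lemma}\label{yoneda}
Let $Z\in\mod\Lambda$. The minimal projective resolution of the left $\Gamma$-module $\Hom_\Lambda(Z,M)$ is obtained by applying $\Hom_\Lambda(-,M)$ to an exact sequence
\[0\to Z\to M^0\to\cdots\to M^m\to0\qquad(M^i\in\MM).\]
\end{lemma}

\begin{proof}
The projective left $\Gamma$-modules are the modules $\Hom_\Lambda(M',M)$ with $M'\in\MM$. For every $W\in\mod\Lambda$, the natural map
\[\Hom_\Lambda(W,M')\to\Hom_{\Gamma^{\op}}\bigl(\Hom_\Lambda(M',M),\Hom_\Lambda(W,M)\bigr)\]
is bijective, as this is clear for $M'=M$. So the resolution comes from a complex of the stated form. Since $D\Lambda\in\add M$, the functor $\Hom_\Lambda(-,D\Lambda)\simeq D$ also makes this complex exact. Hence the complex is exact.
\end{proof}

Choose $T$ with $\PP=\add T$.

\begin{proposition}\label{A}
$T$ is a tilting module and $\MM\subset T^\perp$.
\end{proposition}

\begin{proof}
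We have $\MM\subset T^\perp$ by Lemma~\ref{basic}(e) and $\pd T<n$. In particular $\Ext^i_\Lambda(T,T)=0$ for $i>0$.

Take the sequence of Lemma~\ref{yoneda} for $Z=\Lambda$. It gives the minimal projective resolution of $\Hom_\Lambda(\Lambda,M)=M$. For indecomposable $X\in\MM_P$, minimality and Lemma~\ref{tor} give
\[S_X(M^i)\simeq S_X\otimes_\Gamma\Hom_\Lambda(M^i,M)\simeq\Tor^\Gamma_i(S_X,M)=0.\]
So $X$ is not a summand of any $M^i$. Thus every $M^i$ lies in $\add T$, and the sequence is the required coresolution of $\Lambda$.
\end{proof}

\begin{proposition}\label{B}
$\MM$ is $n$-cluster tilting in $T^\perp$.
\end{proposition}

\begin{proof}
The category $\MM=\add M$ is functorially finite. By Lemma~\ref{basic}(e) and Proposition~\ref{A}, it is contained in both categories displayed in (B$_n$). For the reverse inclusions, let $X\in T^\perp$.

(i) Suppose that $\Ext^i_\Lambda(X,M)=0$ for $0<i<n$. We first recall the standard construction of an $\add T$-resolution of $X$. The $\add T$-coresolution of $\Lambda$ stays exact under $\Hom_\Lambda(-,X)$, so every map $\Lambda\to X$ factors through $\add T$. Hence a right $\add T$-approximation of $X$ is surjective, and its kernel lies in $T^\perp$. Iterating gives an exact sequence $\cdots\to T_1\to T_0\to X\to0$ with $T_i\in\add T$.

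Since $M\in T^\perp$, this resolution computes $\Ext^*_\Lambda(X,M)$. Therefore
\[0\to\Hom_\Lambda(X,M)\to\Hom_\Lambda(T_0,M)\to\cdots\to\Hom_\Lambda(T_n,M)\]
is exact. So the left $\Gamma$-module $\Hom_\Lambda(X,M)$ is an $(n+1)$-st syzygy, and it is projective by Proposition~\ref{gldim}. Lemma~\ref{yoneda} now gives $X\simeq M^0\in\MM$.

(ii) Suppose that $\Ext^i_\Lambda(M,X)=0$ for $0<i<n$. By Lemma~\ref{basic}(b) and (c), we have $\Ext^i_\Lambda(X,\MM_I)=0$ for $0<i<n$. The remaining indecomposable summands of $M$ are injective, so (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Lemma~\ref{finite} gives one implication, and Propositions~\ref{A} and~\ref{B} give the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An $n$-complete algebra is $\tau_n$-finite by Lemma~\ref{finite}. By Theorem~\ref{step}, its cone is $\tau_{n+1}$-finite and satisfies (C$_{n+1}$). Apply Theorem~\ref{criterion} to the cone, with $n+1$ in place of $n$.
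\end{proof}

\section{Tensor products}

We finish by proving Corollary~\ref{tensor}. The computation is the one in \cite{P}; Theorem~\ref{criterion} shows that nothing more is needed.

Put $\Lambda:=A\otimes_kB$. Since $k$ is perfect, $\gl\Lambda=\gl A+\gl B\le n+m$ by \cite{A1}. For $X\in\mod A$ and $Y\in\mod B$, the K\"unneth formula reads
\[\Ext^i_\Lambda(X\otimes_kY,\Lambda)\simeq\bigoplus_{p+q=i}\Ext^p_A(X,A)\otimes_k\Ext^q_B(Y,B).\]
In particular $\tau_{n+m}(X\otimes_kY)\simeq\tau_nX\otimes_k\tau_mY$, so $\Lambda$ is $\tau_{n+m}$-finite by Lemma~\ref{finite}.

An indecomposable object in the category $\MM_P$ of $\Lambda$ is then a summand of $X\otimes_kY$, where $X$ and $Y$ lie in the categories $\MM_P$ of $A$ and $B$. By Lemma~\ref{basic}(a), $\Ext^p_A(X,A)=0$ for $p\ne n$ and $\Ext^q_B(Y,B)=0$ for $q\ne m$. So the K\"unneth formula gives (C$_{n+m}$), and $\Lambda$ is $(n+m)$-complete by Theorem~\ref{criterion}.\qed

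\end{document}
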